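\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Gs}{\mathsf{G}^*}
\newcommand{\QX}{\mathsf{Q}}
\newcommand{\Qm}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\gen}{\mathcal{G}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Cb}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
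\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short construction of holonomy invariants]{A short construction of the
holonomy invariants of links with $\SL_2(\C)$ flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchet, Geer, Patureau-Mirand and Reshetikhin obtained gauge invariant link
invariants from representations of generically defined biquandles, and showed
that the cyclic modules of unrestricted quantum $\slt$ form such a
representation. We give a short proof of both results. Gauge invariance comes
from the generic value of a tangle on its gauge orbit. For the cyclic modules,
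one lemma proves the second and third Reidemeister moves up to scalars, and the
scalars are found from one trace and one determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Reshetikhin--Turaev construction turns a ribbon category into an invariant of
links \cite{Tu}. The modules over unrestricted quantum $\slt$ at a root of unity
\cite{DK,DKP} do not form such a category. Kashaev and Reshetikhin
\cite{KR04,KR05} found that generic pairs of simple modules still have a
\emph{holonomy braiding} $V_1\otimes V_2\to V_4\otimes V_3$. Both modules change
at a crossing, and the change records a flat connection on the complement of the
tangle.

Blanchet, Geer, Patureau-Mirand and Reshetikhin \cite{BGPR} made a link invariant
out of this braiding. They prove that a simple regular representation of a generic
biquandle factorization of a quandle $\QX$, with a modified dimension, gives an
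invariant of gauge classes of $\QX$-links (Theorem 5.11 there; we use the numbering
of the June 2018 arXiv version). They then prove that the $r$-dimensional cyclic
modules form such a representation modulo $r^2$-th roots of unity (Corollary 6.11).
The second result takes a separate argument for each move. The braid relation uses
an explicit bundle of modules and the connectedness of its base. The sideways
Reidemeister II move uses the hexagon identities, a lemma on cutting coupons and
the modified trace of a link encircled by the Steinberg module.

Later work has mostly refined the invariant. McPhail-Snyder \cite{M21} reduced the
phase ambiguity by computing the braiding explicitly. McPhail-Snyder and
Reshetikhin \cite{MR} wrote the braiding as a product of four quantum dilogarithms,
and \cite{M25} uses this, with shadow colorings and the classical Chern--Simons
invariant, to remove the ambiguity. The paper \cite{CMMS} avoids phases by using
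bimodules, which gives a different invariant.

In this paper we reprove the two results of \cite{BGPR}, with the same hypotheses
and the same normalization. They are Theorems \ref{T:general} and \ref{T:cyclic}
below. We do not recover the later refinements of the phase. The proof rests on four
observations.
\begin{enumerate}
\item A 1-1 tangle has a generic value on its gauge orbit. Sliding one extra strand
shows that the generators of the gauge group preserve this value
(Proposition \ref{P:gauge}).
\item The braiding intertwines products of two triangular matrices $L^\pm$. This
gives Reidemeister II and III up to scalars at once (Lemma \ref{L:layers}).
\item The scalar in the braid relation is an $r^2$-th root of unity because a weight
space of a triple tensor product has dimension $r^2$ (Proposition \ref{P:braid}).
\item The scalar in the sideways move is exactly $1$, by a one-line trace computation
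(Proposition \ref{P:side}).
\end{enumerate}
We use three outside inputs: Reidemeister's theorem, the description of the center
of the quantum group, and the Kashaev--Reshetikhin homomorphism that defines the
braiding. No lemma of \cite{BGPR} is used.

Several ideas are borrowed. The definitions, the realization of gauge transformations
by an extra strand, and the comparison of the two twists through the modified
dimension come from \cite{BGPR}. Labeling regions by holonomies goes back to
\cite{KR05,GP13}. The matrices $L^\pm$ are a form of the $L$-operators of \cite{FRT},
and the relations we use are quantum versions of those for paths above, between and
below a crossing (see \cite{CMMS}). Determinants on the whole triple tensor product
are used in \cite{KR04,BGPR}. The modified dimension is that of \cite{GP18}, and our
direct treatment of it is an instance of the known link between unimodularity and
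modified traces \cite{GKP,BBG}.

Section \ref{S:general} proves the general theorem. Section \ref{S:SL2} gives the
factorization attached to $\SL_2(\C)$, and Section \ref{S:cyclic} constructs its
representation. The Appendix proves the one property of the modified dimension that
we need, which \cite{BGPR} quotes from \cite{GP18,GPV}.

\section{Link invariants from generically defined biquandles}\label{S:general}

\subsection{Colored diagrams}
Tangles are oriented and framed, and links are nonempty. Diagrams are read from
bottom to top and are taken up to planar isotopy. Every diagram is a composite of
\emph{slices}, each containing one cup, one cap, or one crossing $\chi^\pm$ of two
upward strands. A \emph{regular move} is a Reidemeister II move with any
orientations, or a Reidemeister III move of three upward strands. A \emph{move} is a
regular move, or the exchange of a positive curl on the right of an upward strand
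with a positive curl on its left. Moves generate isotopy \cite[Chapter I]{Tu}.

The source and target of a colored diagram are words in letters $(x,\pm)$, where $x$
is a color and $+$ means upward. We often write $x$ for $(x,+)$. A \emph{1-1 diagram}
is an endomorphism of a letter $(x,+)$, and $x$ is its \emph{open color}.

A \emph{quandle} is a set $\QX$ with an operation $\rhd$ such that $a\rhd a=a$ and
each map $b\mapsto a\rhd b$ is an automorphism of $(\QX,\rhd)$. In a
\emph{$\QX$-diagram} the edges are colored by $\QX$, so that $\chi^+$ goes from
$(a,b)$ to $(a\rhd b,a)$ and $\chi^-$ goes the other way. The over-strand therefore
keeps its color. Colorings are carried uniquely through moves, and a
\emph{$\QX$-tangle} is a $\QX$-diagram modulo moves. Automorphisms of $\QX$ act on
$\QX$-diagrams and $\QX$-tangles.

Let $Y$ be a set and let $\gen$ be a family of nonempty subsets of $Y$ that contains
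$Y$ and is closed under finite intersections. A statement holds for \emph{generic}
$x$ if it holds on a member of $\gen$. A \emph{generic bijection} is a bijection
between two members of $\gen$ under which images and preimages of members of $\gen$
are in $\gen$.

\begin{definition}[\cite{BGPR}]
A \emph{generic biquandle factorization} of $\QX$ on $(Y,\gen)$ consists of the
following.
\begin{enumerate}
\item[(F1)] A set of quadruples $(x_1,x_2,x_3,x_4)\in Y^4$, called \emph{crossings},
in which any two cyclically consecutive entries determine the other two. We write
$(x_4,x_3)=B(x_1,x_2)$. In a \emph{$Y$-diagram}, $\chi^+$ goes from $(x_1,x_2)$ to
$(x_4,x_3)$ and $\chi^-$ goes the other way.
\item[(F2)] When one entry of a crossing is fixed, the correspondence between its two
neighbors is a generic bijection.
\item[(F3)] An automorphism $h_x$ of $\QX$ for each $x\in Y$.
\item[(F4)] An injective functor $\Qm$ from $Y$-diagrams to $\QX$-diagrams that
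preserves underlying diagrams and satisfies
$\Qm((x,\pm)\,w)=\Qm((x,\pm))\;h_x^{\pm1}\Qm(w)$ on words.
\item[(F5)] For every $\QX$-diagram $A$, the diagram $h_xA$ is in the image of $\Qm$
for generic $x$.
\end{enumerate}
\end{definition}

In \cite{BGPR}, (F1) and (F2) are phrased through four partial maps and their
components, and $h_x$ is written $x\rightharpoondown\diamond$. A diagram $A$ in the
image of $\Qm$ is \emph{admissible}, and its preimage $\wt A$ is its \emph{lift}.
Define $q:Y\to\QX$ by $\Qm((x,+))=(q(x),+)$. The \emph{gauge group} $\Gamma$ is
generated by the $h_x$ and the maps $b\mapsto a\rhd b$. Every edge of a diagram
meets some horizontal level, so (F4) gives
\begin{equation}\label{E:tensor}
\Qm(\Id_{(x,\pm)}\otimes D)=\Id\otimes\, h_x^{\pm1}\Qm(D),\qquad
\Qm(D\otimes\Id_w)=\Qm(D)\otimes\Id .
\end{equation}

\subsection{Representations}
Let $\cat$ be a pivotal category, with left duality $(\ev,\coev)$ and right duality
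$(\tev,\tcoev)$. Let $\kk$ be the monoid of endomorphisms of the unit, and assume that
its left and right actions on morphisms agree. Choose an object $V_y$ for each
$y\in Y$, and an isomorphism $c:V_1\otimes V_2\to V_4\otimes V_3$ for each crossing,
where $V_i=V_{x_i}$. Sending $\chi^\pm$ to $c^{\pm1}$, and cups and caps to the
duality morphisms, defines a tensor functor $\FF$ from $Y$-diagrams to $\cat$. The
data form a \emph{representation} if the following hold.
\begin{enumerate}
\item[(R1)] The braid relation
$(c\otimes\Id)(\Id\otimes c)(c\otimes\Id)=(\Id\otimes c)(c\otimes\Id)(\Id\otimes c)$
holds whenever both sides are defined on the same source. (They then have the same
target, because $\Qm$ is injective.)
\item[(R2)] For each crossing, the sideways maps
\begin{align*}
s^+&=(\ev\otimes\Id)(\Id\otimes c\otimes\Id)(\Id\otimes\coev):
V_4^*\otimes V_1\to V_3\otimes V_2^*,\\
s^-&=(\Id\otimes\tev)(\Id\otimes c^{-1}\otimes\Id)(\tcoev\otimes\Id):
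V_3\otimes V_2^*\to V_4^*\otimes V_1
\end{align*}
are mutually inverse.
\item[(R3)] The right and left positive curls $\theta^R_x$ and $\theta^L_x$ with open
color $x$ have the same image under $\FF$ whenever both can be colored.
\end{enumerate}
The data are \emph{simple} if every endomorphism $u$ of each $V_y$ equals $\brk u\Id$
for a unique $\brk u\in\kk$. They are \emph{regular} if each functor $V_y\otimes-$ is
faithful.

A function $\qd:Y\to\kk$ is \emph{gauge invariant} if $\qd(x_1)=\qd(x_3)$ and
$\qd(x_2)=\qd(x_4)$ for every crossing. For a 1-1 diagram $T$ with open color $y$, put
\[
[T]=\qd(y)\brk{\FF(T)} .
\]
Consider a closed graph $D$ on the sphere, with coupons in $\cat$ and edges colored by
the $V_y$. Cutting it at a point of an edge gives a 1-1 graph $T$. We call
$(\{V_y\},\qd)$ an \emph{ambi pair} if $[T]$ never depends on the point, and we then
write $\FF'(D)=[T]$. This applies to closed $Y$-diagrams, with the crossings as coupons.

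\begin{theorem}\label{T:general}
Consider a simple regular representation of a generic biquandle factorization of $\QX$.
\begin{enumerate}
\item If $\Qm(D)$ and $\Qm(D')$ represent the same $\QX$-tangle, then $\FF(D)=\FF(D')$.
\item Suppose that $\qd$ is gauge invariant and $(\{V_y\},\qd)$ is an ambi pair. Then
there is a unique $\Gamma$-invariant function $\wt\FF'$ on $\QX$-links such that
$\wt\FF'(\Qm(D))=\FF'(D)$ for all closed $Y$-diagrams $D$.
\end{enumerate}
\end{theorem}

\subsection{Gauge invariance}
In this subsection the data are simple and regular, and $\qd$ is gauge invariant. We
assume (R1) and (R2). Condition (R3) is needed only for the curl move in
Lemma \ref{L:move}.

\begin{lemma}\label{L:move}
The functor $\FF$ is invariant under $Y$-colored moves. If $\Qm(D)$ and $\Qm(D')$
differ by a move, then $D$ and $D'$ differ by a $Y$-colored move.
\end{lemma}
\begin{proof}
In a Reidemeister II move the two crossings carry the same quadruple by (F1), so
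invariance is (R2) or the invertibility of $c$. A Reidemeister III move of upward
strands becomes (R1) after composing both sides with crossings. The curl move is (R3).
For the second claim, write both diagrams as $D_2\circ(\Id\otimes X\otimes\Id)\circ D_1$,
where $X$ is one side of the move. The colorings of $D_1$ and $D_2$ are the same in the
two cases, because $\Qm$ is an injective functor.
\end{proof}

The first claim does not use $\Qm$. For an everywhere defined biquandle it gives the
functor of \cite[Theorem 4.2]{BGPR}.

For a $Y$-diagram or word $D$, let $D^x$ be the lift of $h_x\Qm(D)$. It exists for
generic $x$.

\begin{lemma}\label{L:slide}
Let $D:w\to w'$ be a $Y$-diagram. For generic $x$ there are isomorphisms $\sigma_{x,w}$
and $\sigma_{x,w'}$, each depending only on its indices, such that
\[
\sigma_{x,w'}\circ(\Id_{V_x}\otimes\FF(D))=(\FF(D^x)\otimes\Id)\circ\sigma_{x,w}.
\]
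\end{lemma}
\begin{proof}
Let $\beta_{x,w}$ be the braid with source $x\,w$ in which the first strand passes under
all the others. By (F2) it can be colored for generic $x$, and
$\sigma_{x,w}=\FF(\beta_{x,w})$ is invertible by (R2). In $\Qm(\beta_{x,w})$ the
over-strands keep their colors $h_x\Qm(w)$. So the target of $\beta_{x,w}$ is $w^x$
followed by one letter.

Cut $D$ into slices. Let $w_k$ be the word at level $k$, and let $D_{\le k}$ and $D_{>k}$
be the parts below and above it. For generic $x$ all the $Y$-diagrams
\[
(D_{>k}^x\otimes\Id)\circ\beta_{x,w_k}\circ(\Id_x\otimes D_{\le k})
\]
are defined. Their images under $\Qm$ consist of $h_x\Qm(D)$ and one more strand, which
starts with the color $q(x)$ and passes underneath at level $k$. Consecutive images differ
by a regular move. By Lemma \ref{L:move}, the first and last diagrams have the same image
under $\FF$.
\end{proof}

\begin{proposition}\label{P:gauge}
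If $T$ and $T'$ are 1-1 $Y$-diagrams with $\Qm(T')=\gamma\Qm(T)$ for some
$\gamma\in\Gamma$, then $[T]=[T']$.
\end{proposition}
\begin{proof}
For a 1-1 $\QX$-diagram $A$ put $[A]_x=[\wt{h_xA}]$, which is defined for generic $x$. Say
that $A$ \emph{has value} $s$ if $[A]_x=s$ for generic $x$. A diagram has at most one value.

\emph{Step 1: $\Qm(T)$ has value $[T]$.} Let $y$ be the open color of $T$. By
Lemma \ref{L:slide}, the scalars $\brk{\FF(T)}$ and $\brk{\FF(T^x)}$ act in the same way on
$V_x\otimes V_y$. They are equal by regularity. The open colors $y$ and $y^x$ lie on one
strand of a crossing, so $\qd(y)=\qd(y^x)$.

\emph{Step 2: the maps $b\mapsto a\rhd b$.} For generic $x$, the lift of
$h_x(\Id_a\otimes A)$ exists and has the form $\Id\otimes T_x$, where $T_x$ is a 1-1 diagram.
Put $[a,A]_x=[T_x]$. Sliding the strand $a$ under or over $A$ gives two sequences of regular
moves,
\[
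\chi^-\circ(\Id_a\otimes A)\sim(A\otimes\Id)\circ\chi^-,\qquad
\chi^+\circ(\Id_a\otimes A)\sim((a\rhd A)\otimes\Id)\circ\chi^+ .
\]
For generic $x$, the automorphism $h_x$ makes every diagram in both sequences admissible.
Apply Lemma \ref{L:move} and compare scalars as in Step 1. We get
\begin{equation}\label{E:step2}
[A]_x=[a,A]_x=[a\rhd A]_x\quad\text{for generic }x .
\end{equation}

\emph{Step 3: the maps $h_y$.} Fix $y\in Y$ and define $(y',x')$ by $B(y',x')=(x,y)$. By (F2),
$x\mapsto x'$ is a generic bijection. Apply $\Qm$ to $\chi^-\otimes\Id_w$, where $\chi^-$ goes
from $(x,y)$ to $(y',x')$. This shows that $q(y')=h_xq(y)$, and that $h_xh_y$ and
$h_{y'}h_{x'}$ agree on $\Qm(w)$. By (F5) every element of $\QX$ has the form $h_u^{-1}q(v)$, so
it occurs in some $\Qm((u,-)(v,+))$. Hence $h_xh_y=h_{y'}h_{x'}$, and \eqref{E:tensor} gives
\[
h_x(\Id_{q(y)}\otimes h_yA)=\Qm(\Id_{y'}\otimes\wt{h_{x'}A})
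\]
for generic $x$. With \eqref{E:step2} we obtain $[h_yA]_x=[q(y),h_yA]_x=[A]_{x'}$.

By Steps 2 and 3, $A$ has value $s$ if and only if $a\rhd A$ does, and if and only if $h_yA$
does. So by Step 1, $\Qm(T')$ has both of the values $[T]$ and $[T']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
(1) Join $\Qm(D)$ to $\Qm(D')$ by moves. For generic $x$, the automorphism $h_x$ makes all the
intermediate diagrams admissible, so $\FF(D^x)=\FF(D'^x)$. Lemma \ref{L:slide} and regularity
give $\FF(D)=\FF(D')$.

(2) Let $D,D'$ be closed $Y$-diagrams with $\Qm(D')=\gamma\Qm(D)$. Cut both at the same point
of an edge bordering the unbounded region, and call the results $T,T'$. Then $D$ is the right or
the left closure of $T$. By \eqref{E:tensor}, the corresponding part of $\Qm(D)$ is $\Qm(T)$ or
$h_y^{-1}\Qm(T)$, where $y$ is the open color. The same holds for $D'$. So
Proposition \ref{P:gauge} applies and gives $\FF'(D)=[T]=[T']=\FF'(D')$.

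For a closed $\QX$-diagram $A$ we may therefore put $\wt\FF'(A)=\FF'(\wt{\gamma A})$, where
$\gamma\in\Gamma$ is any element making $A$ admissible. Such elements exist by (F5), and this is
the only possible $\Gamma$-invariant extension. If $A$ and $A'$ differ by a move, choose
$\gamma=h_x$ making both admissible and cut away from the move. Lemma \ref{L:move} then gives
$\wt\FF'(A)=\wt\FF'(A')$.
\end{proof}

\section{The generic factorization of $\SL_2(\C)$}\label{S:SL2}

Fix $\ell\ge3$. Let $\xi=e^{2\pi i/\ell}$ and let $r$ be the order of $\xi^2$. Define the
polynomial $\Ch_r$ by $\Ch_r(t+t^{-1})=t^r+t^{-r}$. Let
\[
\QX_\ell=\{(g,z)\in\SL_2(\C)\times\C:\ \Ch_r(z)=(-1)^{\ell+1}\tr g\ne\pm2\}
\ \cup\ \{((-1)^{r-1}I,\,2(-1)^{\ell-1})\},
\]
with $(g,z)\rhd(g',z')=(g^{-1}g'g,z')$. The sign $(-1)^{\ell+1}$ is not printed in the
definition in the arXiv version of \cite{BGPR}. It is forced by the relation \eqref{E:center}
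satisfied by the Casimir element.

Let $\Gs$ be the group of pairs
\[
x=(x^+,x^-)=\left(\mat\kappa0\phi1,\mat1\ve0\kappa\right),\qquad \kappa\ne0 .
\]
The map
\[
\psi(x)=x^+(x^-)^{-1}=\mat\kappa{-\ve}\phi{(1-\ve\phi)/\kappa}
\]
is an isomorphism of varieties from $\Gs$ onto $\{g\in\SL_2(\C):g_{11}\neq0\}$. Put
$Y_\ell=\{(x,z):(\psi(x),z)\in\QX_\ell\}$. Let $\gen$ consist of the preimages in $Y_\ell$ of the
nonempty Zariski open subsets of $\Gs$. Four elements $y_i=(x_i,z_i)$ form a crossing if
$z_1=z_3$, $z_2=z_4$ and
\begin{equation}\label{E:cross}
x_1x_2=x_4x_3,\qquad x_1^-x_2^+=x_4^+x_3^- .
\end{equation}
Let $h_{(x,z)}$ be conjugation $g\mapsto x^+g(x^+)^{-1}$ on the first factor of $\QX_\ell$.

\begin{proposition}\label{P:SL2}
These data, with a functor $\Qm$ such that $q(x,z)=(\psi(x),z)$, form a generic biquandle
factorization of $\QX_\ell$.
\end{proposition}
\begin{proof}
Given the first equation of \eqref{E:cross}, the second is equivalent to each of
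\begin{equation}\label{E:conj}
\psi(x_4)=x_1^-\psi(x_2)(x_1^-)^{-1},\qquad \psi(x_1)=x_4^+\psi(x_3)(x_4^+)^{-1}.
\end{equation}
The conjugacy class of $\psi$ is thus constant along both strands, so the labels $z$ can be
carried along, and we omit them. If $x_1$ or $x_4$ is fixed, then \eqref{E:conj} relates its two
neighbors by an isomorphism between dense open subsets of $\Gs$, and the first equation gives the
last entry. The same holds for $x_2$ and $x_3$, because \eqref{E:cross} is invariant under
$(x_1,x_2,x_3,x_4)\mapsto(x_3^{-1},x_4^{-1},x_1^{-1},x_2^{-1})$. This proves (F1) and (F2).

By the first equation of \eqref{E:cross}, the regions of a $Y_\ell$-diagram can be labeled by
elements $P\in\Gs$ as follows. The leftmost region has label $1$. If an edge of color $x$ has the
label $P$ on its left, for its own orientation, then it has $Px$ on its right. Let $\Qm$ give this
edge the color
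\[
\psi(Px)\psi(P)^{-1}=P^+\psi(x)(P^+)^{-1}.
\]
The second formula of \eqref{E:conj} says exactly that the over-strand keeps its color. So the new
colors at $\chi^+$ have the form $(a,b)\to(b',a)$. Comparing the two routes from the left region to
the right one gives $ba=ab'$, that is, $b'=a\rhd b$. Hence $\Qm$ is a functor to
$\QX_\ell$-diagrams. Adding a letter $(x,\pm)$ on the left multiplies all labels on the left by
$x^{\pm1}$, which gives the formula in (F4).

Conversely, label the regions of a $\QX_\ell$-diagram by matrices, with $I$ on the leftmost region,
and $g$, $ag$ on the left and right of an edge of color $a$. Reversing the previous paragraph, the
diagram is admissible exactly when every label $g$ has $g_{11}\ne0$. Its unique lift is then given
by $P=\psi^{-1}(g)$. So $\Qm$ is injective. Finally $h_x$ conjugates each label and replaces $g_{11}$
by $g_{11}-\phi g_{12}$. This vanishes for at most one value of $\phi$, which proves (F5).
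\end{proof}

Matrices of trace different from $\pm2$ generate $\SL_2(\C)$, so here $\Gamma$ is the group of all
conjugations.

\section{The representation from cyclic modules}\label{S:cyclic}

\subsection{The quantum group and its cyclic modules}
Put $\{1\}=\xi-\xi^{-1}$. Let $U$ be the Hopf algebra generated by $E,F,K^{\pm1}$, with
\begin{gather*}
KE=\xi^2EK,\qquad KF=\xi^{-2}FK,\qquad [E,F]=(K-K^{-1})/\{1\},\\
\Delta E=1\otimes E+E\otimes K,\qquad \Delta F=K^{-1}\otimes F+F\otimes1,\qquad
\Delta K=K\otimes K .
\end{gather*}
Its antipode satisfies $S(E)=-EK^{-1}$ and $S(F)=-KF$. Its Casimir element is
\[
\Omega=\{1\}^2EF+\xi^{-1}K+\xi K^{-1}=\{1\}^2FE+\xi K+\xi^{-1}K^{-1}.
\]
Subscripts on elements of $U$ indicate tensor factors. Put
\[
e=\{1\}E,\qquad f=-\xi\{1\}KF,\qquad L^+=\mat K0f1,\qquad L^-=\mat1e0K .
\]
Then $\Delta L^\pm=L_1^\pm L_2^\pm$. The algebra $U$ is finite over its center, which is generated by
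$K^{\pm r},e^r,f^r,\Omega$ with the single relation
\begin{equation}\label{E:center}
\Ch_r(\Omega)=(-1)^{\ell+1}\bigl(K^r+K^{-r}(1-e^rf^r)\bigr)
\end{equation}
(see \cite{DK,DKP}, and \cite[\S3.1]{MR} for even $\ell$). So $y=(x,z)\in Y_\ell$ defines a central
character, sending $K^r,e^r,f^r,\Omega$ to $\kappa,\ve,\phi,z$. Let $U_y\neq0$ be the corresponding
quotient of $U$. The next lemma is standard.

\begin{lemma}\label{L:modules}
We have $\Ch_r'(z)\neq0$ and $U_y\cong\End_\C(V_y)$ for a simple module $V_y$ of dimension $r$. The
eigenvalues of $K$ on $V_y$ are the $r$ distinct $r$-th roots of $\kappa$.
\end{lemma}
\begin{proof}
Write $z=t+t^{-1}$. Either $t^r\ne t^{-r}$ or $t=\pm1$. So $\Ch_r'(z)\ne0$, and $p(s)=1-zs+s^2$ has at
most one root with a given $r$-th power. In $U_y$ we have $fe=p(\xi K)$ and $ef=p(\xi^{-1}K)$. For
$k^r=\kappa$, let $\pi_k$ be the spectral idempotent of $K$. The elements $e,f$ make $\pi_k$ and
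$\pi_{\xi^2k}$ equivalent unless $p(\xi k)=0$, so all $r$ idempotents are equivalent. Also
$\pi_kU_y\pi_k=\C\pi_k$, because $U_y$ is spanned by the $K^ie^j$ and $K^if^j$ with $0\le j<r$.
\end{proof}

Let $\cat$ be the category of finite-dimensional $U$-modules on which $K^r,e^r,f^r$ act semisimply. It
is pivotal, with the left duality of vector spaces and
\[
\tev(v\otimes\alpha)=\alpha(K^{1-r}v),\qquad
\tcoev(1)=\textstyle\sum_j v_j^*\otimes K^{r-1}v_j .
\]

\subsection{The holonomy braiding}
Put $W=1+K_1^{-r}e_1^rf_2^r$. Kashaev and Reshetikhin \cite[\S2.2]{KR04} constructed an algebra
homomorphism $\RR:U\otimes U\to(U\otimes U)[W^{-1}]$ that fixes $\Omega_1$ and $\Omega_2$ and satisfies
\[
\RR\Delta=\Delta^{\mathrm{op}},\quad \RR(E_1)=E_1K_2,\quad \RR(F_2)=K_1^{-1}F_2,\quad
\RR(K_1)=K_1-\xi^{-1}\{1\}^2E_1F_2K_2 .
\]
See also \cite[\S2.2, \S3.3]{MR}. In both references $EF$ is rescaled by $\{1\}^2$.

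Let $\tau$ be the flip and put $\Sw=\tau\RR$. The formulas above give $\Sw(e_1)=K_1e_2$,
$\Sw(K_1f_2)=f_1$ and $\Sw(K_1)=K_2+f_1e_2$. Applying $\Sw$ to
$K_1(K_2+e_1f_2)=K_1K_2+\xi^2e_1K_1f_2$ gives $\Sw(K_2+e_1f_2)=K_1$. In other words, $\Sw$ fixes the
matrices $L_1^\pm L_2^\pm$ and sends
\begin{equation}\label{E:LL}
L_1^-L_2^+=\mat{K_2+e_1f_2}{e_1}{K_1f_2}{K_1}\quad\text{to}\quad
L_1^+L_2^-=\mat{K_1}{K_1e_2}{f_1}{K_2+f_1e_2}.
\end{equation}

Consider a crossing $(y_1,y_2,y_3,y_4)$. On $V_4\otimes V_3$ the element $\tau(W)$ acts by
$1+\phi_4\ve_3/\kappa_3$, which equals $\kappa_1/\kappa_3\neq0$ by \eqref{E:cross}. So $U\otimes U$ acts on
$V_4\otimes V_3$ through $\Sw$. Recall that $(a+b)^r=a^r+b^r$ when $ab=\xi^2ba$. Raising the entries of
$L_1^\pm L_2^\pm$ and of \eqref{E:LL} to the $r$-th power therefore gives the equations \eqref{E:cross}.
Hence this action has central character $(y_1,y_2)$. By Lemma \ref{L:modules} there is an isomorphism
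$c:V_1\otimes V_2\to V_4\otimes V_3$, unique up to a scalar, with $cu=\Sw(u)c$ for all $u\in U\otimes U$.
It is $U$-linear and satisfies
\begin{equation}\label{E:c}
c\,L_1^-L_2^+=L_1^+L_2^-\,c .
\end{equation}
As in \cite{BGPR}, we fix a volume form on each $V_y$ and require $\det(\tau c)=1$. This determines $c$ up to
an $r^2$-th root of unity, and $\det c$ is the same sign for all crossings. Any such choice defines a functor
$\FF$ with values in $\cat$.

\begin{lemma}\label{L:layers}
Let $D,D':w\to w'$ be $Y_\ell$-diagrams made of $n$ strands without self-crossings. Suppose that strand $i$ joins
the $i$-th bottom point to the same top point in both, and passes over strand $j$ whenever they cross and $i<j$.
If $\FF(D')$ is invertible, then $\FF(D)$ is a scalar multiple of $\FF(D')$.
\end{lemma}
\begin{proof}
Fix $0\le k\le n$. Give the first $k$ strands the sign $-$ and the others the sign $+$. To each horizontal level
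attach the product, from left to right, of the matrices $L^\pm$ of the points on it. Every slice intertwines the
products below and above it. For a cup, a cap or a crossing of equal signs, this is $U$-linearity. For a crossing
of different signs the over-strand has the sign $-$, and it is \eqref{E:c}. Hence $\FF(D')^{-1}\FF(D)$ commutes
with the entries of
\[
M_k=L_1^-\cdots L_k^-\,L_{k+1}^+\cdots L_n^+\qquad(0\le k\le n).
\]
Let $\mathcal A\subset\End_\C(\FF(w))$ be the algebra these entries generate. It is finite-dimensional, so an
invertible matrix with entries in $\mathcal A$ has its inverse over $\mathcal A$. With $N=L_1^-\cdots L_{k-1}^-$
we have
\[
N^{-1}M_{k-1}M_k^{-1}N=L_k^+(L_k^-)^{-1}=\mat{K_k}{-\xi^2e_k}{f_k}{*}.
\]
By induction on $k$, the algebra $\mathcal A$ contains all $K_k,e_k,f_k$. Each tensor factor is simple, so
$\mathcal A=\End_\C(\FF(w))$ and its commutant is $\C$.
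\end{proof}

\subsection{The colored braid relation}

\begin{proposition}\label{P:braid}
Condition \textup{(R1)} holds up to an $r^2$-th root of unity.
\end{proposition}
\begin{proof}
By Lemma \ref{L:layers} the two sides differ by a scalar $\lambda$. In each $V_y$ choose an eigenbasis
$(v_i)_{i\in\Z/r}$ of $K$, of volume one, with eigenvalues $k_y\xi^{2i}$. All six maps in (R1) commute with
$K_1K_2K_3$. Restrict them to the eigenspaces of one eigenvalue of this operator. In each triple product the
eigenspace has a basis
\[
v_i\otimes v_j\otimes v_{m-i-j},\qquad (i,j)\in(\Z/r)^2,
\]
where $m$ depends on the triple. In these bases, $c\otimes\Id$ has the same matrix as $c$. So does $\Id\otimes c$,
once source and target are reindexed by permutations of the form $(i,j)\mapsto(j,m-i-j)$. The sign of such a
permutation does not depend on $m$, because a unit shift of one coordinate is a product of $r$ cycles of length
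$r$, which is even. Thus all six restricted maps have determinant $\det c$. The eigenspaces have dimension $r^2$,
so $\lambda^{r^2}=1$.
\end{proof}

\subsection{The sideways Reidemeister II move}

\begin{proposition}\label{P:side}
Condition \textup{(R2)} holds in $\cat$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:layers}, $s^+s^-=\lambda\Id$ on $V_3\otimes V_2^*$. Let $\bar c=K_2^{1-r}c^{-1}K_1^{r-1}$. In terms
of the matrix coefficients of $c$ and $\bar c$,
\[
s^+(v_l^*\otimes v_i)=\sum_{j,k}c_{ij}^{lk}\,v_k\otimes v_j^*,\qquad
s^-(v_k\otimes v_j^*)=\sum_{i,l}\bar c_{lk}^{\,ij}\,v_l^*\otimes v_i .
\]
So $\tr(s^+s^-)=\tr(\bar cc)$. By \eqref{E:LL} we have $c^{-1}K_1c=K_2+e_1f_2$, and therefore
\[
\lambda r^2=\tr\bigl(K_2^{1-r}(K_2+e_1f_2)^{r-1}\bigr)=r^2 .
\]
Indeed, a term of the expansion containing $e_1^j$ with $0<j<r$ changes the eigenvalue of $K_1$, so it has trace
zero. Thus $\lambda=1$. The two spaces have the same dimension, so $s^-s^+=\Id$ as well.
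\end{proof}

\subsection{The modified dimension and the twist}
Put
\[
\qd(x,z)=(-1)^{r-1}r^2/\Ch_r'(z).
\]
For $z=(-1)^r(\xi^\alpha+\xi^{-\alpha})$ this is
$(-1)^{r-1}r(\xi^\alpha-\xi^{-\alpha})/(\xi^{r\alpha}-\xi^{-r\alpha})$, the function used in \cite{BGPR}. It is gauge
invariant because it depends only on $z$. The following is due to \cite{GP18,GPV}. Appendix \ref{A:ambi} gives a
direct proof.

\begin{proposition}\label{P:ambi}
The pair $(\{V_y\},\qd)$ is an ambi pair in $\cat$.
\end{proposition}

Let $\cat_{/r^2}$ be $\cat$ with morphisms taken modulo the group $\mu_{r^2}$ of $r^2$-th roots of unity, so that
$\kk=\C/\mu_{r^2}$. In this category our data are simple and regular, satisfy (R1) and (R2), and form an ambi pair
with $\qd$. In particular Proposition \ref{P:gauge} applies.

\begin{proposition}\label{P:twist}
Condition \textup{(R3)} holds in $\cat_{/r^2}$.
\end{proposition}
\begin{proof}
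Let $y'$ be the color of the loop of $\theta^R_y$. Closing this curl and cutting the loop gives $\theta^L_{y'}$. So
$[\theta^R_y]=[\theta^L_{y'}]$ by Proposition \ref{P:ambi}. The diagrams $\Qm(\theta^L_{y'})$ and $\Qm(\theta^L_y)$
are left curls with constant colors $q(y')$ and $q(y)$. Since $(y,y',y',y)$ is a crossing, \eqref{E:conj} gives
$q(y)=h_yq(y')$. So $[\theta^L_{y'}]=[\theta^L_y]$ by Proposition \ref{P:gauge}. It remains to cancel $\qd(y)\ne0$.
\end{proof}

\subsection{Conclusion}
Propositions \ref{P:SL2} and \ref{P:braid}--\ref{P:twist} verify all the hypotheses of Theorem \ref{T:general}. We
have proved the following.

\begin{theorem}\label{T:cyclic}
For every $\ell\ge3$, the modules $V_y$ and the holonomy braidings $c$ form a simple regular representation in
$\cat_{/r^2}$ of the generic biquandle factorization $Y_\ell$ of $\QX_\ell$. There is a unique gauge invariant function
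\[
\wt\FF':\{\QX_\ell\text{-links}\}\to\C/\mu_{r^2}
\]
that agrees with $\FF'\circ\Qm^{-1}$ on every admissible diagram.
\end{theorem}

\begin{remark}
A gauge class of $\QX_\ell$-links is a framed link with a conjugacy class of representations of its group in
$\SL_2(\C)$, and a number $z$ on each component such that $(g,z)\in\QX_\ell$ for the image $g$ of its meridian. To
compute $\wt\FF'$, conjugate the representation until every region label of a diagram has nonzero upper left entry.
Then lift the diagram, cut any edge, and evaluate $\qd(y)\brk{\FF(T)}$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{P:ambi}}\label{A:ambi}

Let $V$ be $V_y$ or $V_y^*$. Since $S(\Omega)=\Omega$, the Casimir acts by the same scalar $z$ in both cases. We write
$\qd(V)=\qd(y)$, and we now let $\kappa$ be the scalar by which $K^r$ acts on $V$. Identify $V\otimes V^*$ with
$\End_\C(V)$, on which
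\[
E\cdot X=(EX-XE)K^{-1},\qquad F\cdot X=FX-K^{-1}XKF,\qquad K\cdot X=KXK^{-1}.
\]
This action factors through the Hopf algebra $\bar U=U/(K^r-1,E^r,F^r)$. In $\bar U$ put $\pi=\frac1r\sum_{j=0}^{r-1}K^j$
and $\Lambda=E^{r-1}F^{r-1}\pi$. The definition of $\Omega$ gives
\begin{equation}\label{E:EF}
\{1\}^{2r-2}E^{r-1}F^{r-1}=\prod_{j=0}^{r-2}\bigl(\Omega-\xi^{-2j-1}K-\xi^{2j+1}K^{-1}\bigr),
\end{equation}
and the same formula for $F^{r-1}E^{r-1}$ with $K$ inverted. So $\Lambda=F^{r-1}E^{r-1}\pi$ too. It follows that
$S(\Lambda)=\Lambda$, and that $E$, $F$ and $K-1$ annihilate $\Lambda$ on both sides. The invariants and the coinvariants
of $\End_\C(V)$ are one-dimensional. Hence there is a scalar $\delta(V)$ with
\begin{equation}\label{E:delta}
\Lambda\cdot X=\delta(V)\,\tev(X)\Id_V,\qquad\text{where }\tev(X)=\tr(K^{1-r}X).
\end{equation}

To find it, take $X=K^{-1}$ and take traces. The right side gives $\delta(V)r^2/\kappa$. For the left side we use
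\begin{align*}
F\cdot(F^jK^{-1})&=(1-\xi^{2j+2})\,F^{j+1}K^{-1},\\
\tr\bigl(E^jK^{-j}(E\cdot X)\bigr)&=\xi^{-2j}(\xi^{-2j-2}-1)\tr\bigl(E^{j+1}K^{-j-1}X\bigr).
\end{align*}
The coefficients are nonzero for $0\le j\le r-2$. So the left side gives $\kappa^{-1}\tr(E^{r-1}F^{r-1})$, times a nonzero
constant that depends only on $\xi$. By \eqref{E:EF} and Lemma \ref{L:modules}, the eigenvalues of
$\{1\}^{2r-2}E^{r-1}F^{r-1}$ are obtained by omitting one factor at a time from
\[
\prod_{s^r=\xi^r\kappa}(z-s-s^{-1})=\Ch_r(z)-\xi^r(\kappa+\kappa^{-1}).
\]
This is an identity of polynomials in $z$, so their sum is $\Ch_r'(z)$. Thus $\delta(V)=C/\qd(V)$, where $C\ne0$ depends
only on $\xi$.

Now let $p,p'$ be points on edges of a closed graph on the sphere, and let $T,T'$ be the graphs obtained by cutting at them.
By following a generic path from $p$ to $p'$, we reduce to the case where both points border one region. Put $\infty$ in
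this region, pull both points to the top, and cut at both. The result is an invariant vector
$\Phi\in(V\otimes V^*)\otimes(V'\otimes V'^*)$, where $V,V'$ are the colors of the two edges or their duals, according to
orientation. Closing one cut gives
\[
(\Id\otimes\tev)\Phi=\brk{\FF(T)}\Id_V,\qquad(\tev\otimes\Id)\Phi=\brk{\FF(T')}\Id_{V'}.
\]
Since $\Phi$ is invariant, $(1\otimes\Lambda)\Phi=(S(\Lambda)\otimes1)\Phi=(\Lambda\otimes1)\Phi$. By \eqref{E:delta} this
reads $\delta(V')\brk{\FF(T)}=\delta(V)\brk{\FF(T')}$, which is $[T]=[T']$. \qed

\end{document}
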